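# A short proof for planted independent sets in semi-random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanna, Louis and Paul showed how to list-recover, and how to approximate, an independent set planted in a semi-random $r$-uniform hypergraph. We give a short proof of both theorems, for all $r\ge 2$ and over their full parameter ranges. It uses one basic semidefinite program for graphs and two elementary lemmas. It needs neither a Lasserre-type hierarchy nor Grothendieck's inequality. For fixed $r\ge3$, the same proof lowers the planted size needed for exact list recovery from order $n^{(2r-2)/(2r-1)}p^{-3/(2r-1)}$ to order $n^{2/3}p^{-1/3}$.

## 1. Introduction

Let $r\ge2$ and $0<p\le1$. Fix a set $V$ of $n$ vertices and a subset $S$ of size $k$. Call an $r$-subset of $V$ *mixed* if it meets both $S$ and $V\setminus S$. Let $R$ contain each mixed set independently with probability $p$.

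An *instance* is any $r$-uniform hypergraph $H\supseteq R$ on $V$ in which $S$ is independent, that is, contains no hyperedge. Thus an adversary may inspect $R$ and add any hyperedges not contained in $S$. This is the hypergraph version [KLP] of the Feige–Kilian model [FKi]. A statement holds *with high probability* (w.h.p.) if, with probability $1-o(1)$ over $R$, it holds for all instances simultaneously.

### Previous results

Put $f(r)=r^{5/2}2^{3r-2}e^{3r/2-2}/\sqrt3$. Khanna, Louis and Paul [KLP] give deterministic $n^{O(r)}$-time algorithms with the following guarantees, each holding w.h.p.

- **List recovery** (their Theorem 1.1). The algorithm outputs at most $n$ independent sets, one of which is $S$, provided that
$$p^{3/2}k^{r-1/2}\ge 8f(r)\,n^{r-1}.\tag{A}$$
- **Approximation** (their Theorem 1.2). For $\varepsilon\in(0,1)$, the algorithm outputs an independent set of size at least $(1-\varepsilon)k$, provided that
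$$\varepsilon\,p^{1/2}k^{r-1/2}\ge 2rf(r)\,n^{r-1}.\tag{B}$$

Their formal statements impose further conditions on $k$, which we will not need. The case $r=2$ is due to McKenzie, Mehta and Trevisan [MMT]. I know of no other proof of these theorems for $r\ge3$.

For graphs with $p=1/2$, Buhai, Kothari and Steurer [BKS] reach $k\ge n^{1/2+\eta}$ in time $n^{O(1/\eta)}$, using sum-of-squares relaxations. Greedy algorithms [BBKS, GWa] reach $\sqrt n$ up to logarithmic factors, but in a model where the adversary cannot add edges between $S$ and $V\setminus S$. Kothari, Louis, Paul and Raghavendra [KLPR] use sum-of-squares certificates for recovery in a different hypergraph model, which has random hyperedges inside $V\setminus S$.

### The result

**Theorem 1.** *There is a deterministic algorithm that, given only $H$, runs in time $n^{O(r)}$ and outputs at most $n$ independent sets. Put*
$$\Delta=\frac{30\,rn}{\sqrt{pk}},$$
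*and suppose that $\Delta\le k/2$. Then w.h.p.:*

*(a) some output set has size at least $k-\Delta$;*

*(b) if $r\ge3$, or if $\Delta\le pk/2$, then some output set equals $S$.*

Theorem 1 contains both theorems of [KLP], including their constants. Indeed, $f(r)\ge70r$, and $k\le n$ gives
$$\frac{\Delta}{k}\le\frac{30r\,n^{r-1}}{p^{1/2}k^{r-1/2}}.$$
So (A) implies $\Delta\le pk/2$, and (B) implies $\Delta\le\varepsilon k/2$. For $r\ge3$ the theorem is stronger than both: it gives exact list recovery as soon as $k\ge(60rn)^{2/3}p^{-1/3}$.

### What is new and what is borrowed

The proof in [KLP] uses a vector for every set of at most $r+1$ vertices, subject to five families of constraints. It builds an auxiliary bipartite graph on subsets and applies Grothendieck's inequality to it. It then analyses two different roundings. Three observations replace this machinery.

1. **A graph program suffices.** We need only a set close to $S$, and one link graph provides it. Deleting the hyperedges inside that set makes it independent at little cost.
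2. **Nonnegativity replaces Grothendieck's inequality.** If the program's matrix has nonnegative entries, the inequality $\arcsin t\ge t$ is enough. Some row of the matrix is then close in $\ell_1$ to the indicator of the planted set, so rounding needs no geometry. This also simplifies the graph proof of [MMT].
3. **For $r\ge3$, exactness is automatic.** A union bound shows that every large independent set meeting $S$ lies inside $S$. This gives exact recovery and a list of size $n$ at once.

Passing to link graphs is a folklore device, described for example in [KLPR]. From [MMT] we take the program without nonnegativity, the union bound over signs, the comparison with a block-diagonal solution, and the final degree argument for $r=2$. Adding nonnegativity follows Schrijver's variant of the theta function [Sch]. The random hyperplane is used as in Goemans and Williamson [GWi]. The deletion step is the standard maximal-matching algorithm for vertex cover.

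Sections 2–4 prove Theorem 1. The only external tools are Chernoff's bound and the ellipsoid method. Section 5 is a supplement, not used for Theorem 1, which lowers the threshold for $r\ge3$ to $O(r\sqrt{n/p})$.

## 2. The algorithm

For a graph $G$, consider the following program over symmetric matrices indexed by its vertices:
$$\max\ \sum_{u,v}X_{uv}\quad\text{subject to}\quad X\succeq0,\quad X_{vv}=1,\quad X_{uv}\ge0,\quad X_{uv}=0\ \text{ if } uv\in E(G).$$
All entries of a feasible matrix lie in $[0,1]$. A *solution* for $G$ is a feasible matrix whose value is within $1$ of the maximum.

The ellipsoid method finds a solution in deterministic polynomial time [GLS]. It applies because, in the coordinates of the $N$ non-edges, the feasible region lies in $[0,1]^N$ and contains $[0,1/n]^N$ by diagonal dominance.

For a set $T\subseteq V$ of size $r-2$, the *link* $H_T$ is the graph on $V\setminus T$ in which $uv$ is an edge when $T\cup\{u,v\}\in H$. If $r=2$, then $T=\emptyset$ and $H_T=H$.

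> **Algorithm.**
>
> 1. For each $(r-2)$-set $T$, compute a solution $X^T$ for $H_T$.
> 2. For each $T$ and each $u\notin T$, start with
> $$U(T,u)=T\cup\{v\notin T: X^T_{uv}\ge1/2\}.$$
> While the current set contains a hyperedge $e$, delete the vertices of $e\setminus\{u\}$. Then extend the set greedily to a maximal independent set $I(T,u)$ of $H$.
> 3. For each $u\in V$, output a largest set among the $I(T,u)$.

The algorithm runs in time $n^{O(r)}$ and outputs at most $n$ independent sets. Since $X^T_{uu}=1$ and $u$ is never deleted, $I(T,u)$ always contains $u$.

## 3. Two lemmas

The first lemma concerns graphs. Write $\mathbf 1_P$ for the indicator of a set $P$, and put $X(A,B)=\sum_{u\in A,\,v\in B}X_{uv}$.

**Lemma 2.** *Let $P,Q$ be disjoint sets with $|P|+|Q|\le n$, where $n\ge2$. Put $m=|P|$ and suppose $pm\ge1$. Let $a_{uv}$, for $u\in P$ and $v\in Q$, be independent Bernoulli$(p)$ variables. With probability at least $1-(2/e)^n$ the following holds.*

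*Let $G$ be any graph on $P\cup Q$ in which $P$ is independent and every pair with $a_{uv}=1$ is an edge. Then every solution $X$ for $G$ has a row $u\in P$ with*
$$\sum_{v\in P\cup Q}|X_{uv}-\mathbf 1_P(v)|\le\frac{10n}{\sqrt{pm}}.$$

**Proof.** *The random event.* For signs $s\in\{\pm1\}^{P\cup Q}$, let
$$Z(s)=\sum_{u\in P,\,v\in Q}(p-a_{uv})s_us_v .$$
For fixed $s$, this is a sum of at most $mn$ independent terms $\xi$, each with $\mathbb E\xi=0$, $\mathbb E\xi^2\le p$ and $|\xi|\le1$. Take $\lambda=1/\sqrt{pm}\le1$. Since $e^t\le1+t+t^2$ for $|t|\le1$, we have $\mathbb Ee^{\lambda\xi}\le1+\lambda^2p\le e^{1/m}$. Hence $\mathbb Ee^{\lambda Z(s)}\le e^n$, and Markov's inequality gives $\Pr[\lambda Z(s)>2n]\le e^{-n}$. So, with probability at least $1-(2/e)^n$,
$$Z(s)\le2n\sqrt{pm}\qquad\text{for all }s.\tag{1}$$
Assume (1), and fix $G$ and $X$.

*There is little mass between $P$ and $Q$.* Write $X_{uv}=\langle x_u,x_v\rangle$ with unit vectors $x_v$. Let $g$ be a standard Gaussian vector and put $s_v=\operatorname{sign}\langle g,x_v\rangle$. A random hyperplane separates two vectors at angle $\theta$ with probability $\theta/\pi$, so
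$$\mathbb E_g[s_us_v]=1-\tfrac2\pi\arccos X_{uv}=\tfrac2\pi\arcsin X_{uv}.$$
This vanishes whenever $a_{uv}=1$, because then $X_{uv}=0$. It is always at least $\frac2\pi X_{uv}$, because $X_{uv}\ge0$. Therefore $\mathbb E_gZ(s)\ge\frac{2p}{\pi}X(P,Q)$, and (1) gives
$$X(P,Q)\le\pi n\sqrt{m/p}.\tag{2}$$

*There is nearly full mass inside $P$.* Replace the $P\times P$ block of $X$ by all ones, and the two off-diagonal blocks by zeros. The new matrix is block diagonal with positive semidefinite blocks, and it is feasible because $P$ is independent. Its value exceeds that of $X$ by at most $1$, so
$$m^2-X(P,P)\le2X(P,Q)+1 .$$
Together with (2), this gives
$$\sum_{u\in P}\sum_{v\in P\cup Q}|X_{uv}-\mathbf 1_P(v)|=m^2-X(P,P)+X(P,Q)\le3\pi n\sqrt{m/p}+1\le10n\sqrt{m/p}.$$
Average over the $m$ rows. ∎

**Lemma 3.** *Let $r\ge3$ and $k\ge6r\sqrt{n/p}$. With probability at least $1-(2/e)^n$, every independent set of $R$ that meets $S$ and has size at least $k/2$ is contained in $S$.*

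**Proof.** Fix a set $J$ of size $j\ge k/2\ge3r$ that contains vertices $a\in S$ and $b\notin S$. Every $(r-1)$-subset of $J\setminus\{a,b\}$ becomes mixed when we add a suitable one of $a,b$. So the number of mixed subsets of $J$ is at least
$$\binom{j-2}{r-1}\ge\binom{j-2}{2}\ge\frac{j^2}{4}\ge\frac{k^2}{16},$$
where we used $2\le r-1\le j-4$ and $j\ge9$. Thus $J$ is independent in $R$ with probability at most $e^{-pk^2/16}\le e^{-n}$. There are at most $2^n$ choices of $J$. ∎

## 4. Proof of Theorem 1

Since $k\le n$, the hypothesis gives $k\ge2\Delta\ge60r\sqrt{n/p}$. In particular, $k\ge 2r$ and $pk\ge pk^2/n\ge2$.

Before drawing $R$, fix one set $T\subseteq S$ of size $r-2$. Put $P=S\setminus T$ and $Q=V\setminus S$. Then $m=|P|\ge k/2$ and $pm\ge1$. The set $P$ is independent in $H_T$. The sets $T\cup\{u,v\}$ with $u\in P$ and $v\in Q$ are distinct and mixed, so they lie in $R$ independently with probability $p$.

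Hence Lemma 2 applies to $H_T$. Let $u\in P$ be the row it provides w.h.p., and write $U=U(T,u)$ and $I=I(T,u)$. Each vertex of the symmetric difference $U\triangle S$ contributes at least $1/2$ to the sum in Lemma 2. Therefore
$$|U\triangle S|\le\frac{20n}{\sqrt{pk/2}}\le\frac{\Delta}{r}.$$

Every hyperedge has a vertex outside $S$, and that vertex is not $u$. So each deletion round in Step 2 removes at least one vertex of $U\setminus S$, and at most $r$ vertices in all. It follows that
$$|S\setminus I|\le|S\setminus U|+r\,|U\setminus S|\le r\,|U\triangle S|.\tag{3}$$
Thus $|S\setminus I|\le\Delta$. The set $J$ output for $u$ has size $|J|\ge|I|\ge k-\Delta$, which proves (a).

For (b), it suffices to show that $J\subseteq S$, because $J$ is a maximal independent set and $S$ is independent.

*Case $r\ge3$.* The set $J$ contains $u\in S$ and has size at least $k/2$. By Lemma 3, w.h.p. $J\subseteq S$.

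*Case $r=2$ and $\Delta\le pk/2$.* There is only one choice of $T$, so $J=I$. The hypothesis says that $(pk)^{3/2}\ge120n$. By Chernoff's bound, except with probability $ne^{-pk/8}\le ne^{-3n^{2/3}}$, every vertex outside $S$ has more than $pk/2\ge\Delta$ neighbours in $S$, already in $R$. Since $|S\setminus I|\le\Delta$, each such vertex has a neighbour in $I$. So it does not belong to the independent set $I$. ∎

All the events used depend only on $R$. The total failure probability is at most $2(2/e)^n$ for $r\ge3$, and at most $(2/e)^n+ne^{-3n^{2/3}}$ for $r=2$.

## 5. Supplement: the square-root threshold for $r\ge3$

When $r\ge3$, the set $T\subseteq S$ is nonempty. So $T\cup\{v,w\}$ is mixed even when both $v$ and $w$ lie outside $S$. The link therefore contains a random graph on $V\setminus S$, although $H$ is arbitrary there. This lets us use the Lovász theta function, in the spirit of Feige and Krauthgamer [FKr].

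**Theorem 4.** *There are an absolute constant $C$ and a deterministic $n^{O(r)}$-time algorithm with the following property. If $r\ge3$ and $k\ge Cr\sqrt{n/p}$, then w.h.p. the algorithm outputs at most $n$ independent sets, one of which is $S$.*

We use the standard formulation [GLS, LS]
$$\vartheta(G)=\max\Big\{\sum_v y_v:\ Y\succeq yy^{\mathsf T},\ \ Y_{vv}=y_v,\ \ Y_{vw}=0\text{ if }vw\in E(G)\Big\}.$$
Feasibility implies $0\le y_v\le1$. Deleting edges or adding vertices cannot decrease $\vartheta$. We also use a theorem of Coja-Oghlan [CO]: there are constants $c_0,c$ such that $\vartheta(G(n,q))\le c\sqrt{n/q}$ with probability $1-o(1)$ whenever $c_0/n\le q\le1/2$.

**Proof.** In Step 1, compute instead a feasible $(y,Y)$ for $H_T$ whose value is within $1$ of $\vartheta(H_T)$. In Step 2, start from $U=T\cup\{u\}\cup\{v:y_v\ge1/2\}$. Leave the rest of the algorithm unchanged.

Fix $T,P,Q$ as in Section 4, and write $y(A)=\sum_{v\in A}y_v$. The pairs $vw$ in $Q$ with $T\cup\{v,w\}\in R$ form a graph $G_0\sim G(n-k,p)$ contained in $H_T$. Restricting $(y,Y)$ to $Q$ gives $y(Q)\le\vartheta(G_0)$.

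The hypothesis implies $p\ge C^2/n$. For large $C$, comparison with $G(n,p/2)$ therefore gives $\vartheta(G_0)\le c\sqrt{2n/p}$ w.h.p. Since $(\mathbf 1_P,\mathbf 1_P\mathbf 1_P^{\mathsf T})$ is feasible, we also have $y(P)+y(Q)\ge|P|-1$. Hence
$$\|y-\mathbf 1_P\|_1=|P|-y(P)+y(Q)\le2y(Q)+1\le2c\sqrt{2n/p}+1 .$$
For any $u\in P$ and large $C$, it follows that $|U\triangle S|\le4c\sqrt{2n/p}+2\le k/(2r)$. By (3), the set output for $u$ has size at least $k/2$. It contains $u$ and is maximal independent, so by Lemma 3 it equals $S$ w.h.p. ∎
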